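# An Elementary Proof of the Fundamental Limits of Bistatic ISAC Over Vector Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Yu, Chen, and Chen recently determined the capacity-distortion function of bistatic integrated sensing and communications (ISAC) for vector Gaussian channels with no degradation order, and for parallel channels whose components are degraded in either direction. This paper gives simpler proofs of both results under the same hypotheses. Both converses start from the sensing observation and bound the information supplied by one additional observation. For parallel channels, this takes a single application of the chain rule and no Csiszár sum identity. For vector Gaussian channels, the additional observation is written down explicitly from the positive part of one symmetric matrix, after which the Gaussian maximum entropy bound suffices. The Gaussian converse uses no auxiliary random variable, Fisher information, or Karush–Kuhn–Tucker (KKT) conditions.

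## I. Introduction

In an ISAC system, one waveform both carries a message and probes the environment. When the environment is modeled as a random channel state, the best tradeoff between the two tasks is described by the capacity-distortion function $C(D)$. If the sensing receiver (Rx) knows the transmitted signal, this tradeoff amounts to a constraint on the input distribution [2].

A bistatic sensing Rx does not know the transmitted signal, and it may benefit from decoding part of the message. Jiao et al. [3] formulated this problem and derived bounds that meet for degraded channels. Chen et al. [4] treated logarithmic loss and also solved the scalar Gaussian case under squared error. Earlier, Bustin and Shamai [5] had shown that superposition codes maximize the rate of a scalar Gaussian channel when the minimum mean squared error (MMSE) of the codeword is constrained at a weaker receiver.

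Peng et al. [1] removed the global degradation order in two settings, and theirs are the only proofs of these results that we know. For parallel channels, their converse applies the Csiszár sum identity twice, once across time and once across components. For vector Gaussian channels, it extends a single-letter bound to continuous alphabets and strengthens it by optimizing over couplings of the outputs. It then evaluates this bound with an extremal inequality, obtained from the Fisher information inequality, operator convexity, and de Bruijn's identity. It also needs an enhanced channel in the sense of [6], obtained from KKT conditions and the worst additive noise theorem.

This paper shows that these tools can be dispensed with.

- *Parallel channels:* We take as auxiliary random variable the entire sensing observation with one scalar entry deleted. The converse then follows in one step, with degradedness used only at the end.
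- *Vector Gaussian channels:* We work directly with the MMSE matrix of the codeword at the sensing Rx. The distortion is bounded below by an affine function of this matrix, and the information advantage of the communication Rx is bounded above by a log-determinant. One change of variables then produces Gaussian superposition parameters that perform at least as well as the given code.

Several ingredients come from earlier work. The deleted-entry auxiliary variable is used across time in [1, Appendix A], and we use it across components as well. Bounding a difference of mutual informations at two receivers through the codeword MMSE is the approach of [5]. Revealing one receiver's output to the other and then maximizing entropy is familiar from the multi-antenna wiretap channel [7]. For that channel, Bustin et al. [8] obtained an explicit enhancement and an optimal covariance by retaining only the favorable generalized eigenvectors; see also [9]. Describing a Gaussian observation by its precision, which adds over independent observations, is standard [10], [11]. Our contribution is to apply the eigenvector selection to the MMSE matrix of the code, which reduces the Gaussian converse to maximum entropy.

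Section II fixes the model. Sections III and IV treat parallel and general vector channels, respectively, and Section V concludes. The lemmas are proved in the appendices. We do not revisit the water-filling computations in [1].

*Notation:* Logarithms are to base 2, $|A|$ is the determinant of a matrix $A$, and $\preceq$ is the positive semidefinite order. For a symmetric matrix $T$, the matrix $T_+$ is obtained by replacing its negative eigenvalues with zero, so that $T_+\succeq \mathbf 0$ and $T_+\succeq T$. We write $\operatorname{Cov}(\mathbf X|\Theta):=\mathbb E[(\mathbf X-\mathbb E[\mathbf X|\Theta])(\mathbf X-\mathbb E[\mathbf X|\Theta])^\top]$, which is a deterministic matrix. A maximum or supremum over the empty set is $-\infty$.

## II. System Model

We use the model of [1]. A uniformly distributed message $M\in\mathcal M$ is encoded as $\mathbf X^n$ and sent over a memoryless channel $p_{\mathbf Y_1\mathbf Y_2\mathbf S|\mathbf X}=p_{\mathbf S}\,p_{\mathbf Y_1\mathbf Y_2|\mathbf X\mathbf S}$. The communication Rx computes $\hat M$ from $\mathbf Y_1^n$, and the sensing Rx computes $\hat{\mathbf S}^n$ from $\mathbf Y_2^n$. All alphabets are finite, except in Section IV-B. For a nonnegative distortion measure $d$, put

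$$
D^{(n)}:=\frac1n\sum_{t=1}^n\mathbb E[d(\mathbf S_t,\hat{\mathbf S}_t)],\qquad d^*(\mathbf S|\Theta):=\min_{\hat s(\cdot)}\mathbb E[d(\mathbf S,\hat s(\Theta))].
$$

**Definition 1.** The rate $R$ is achievable at distortion $D$ if, for every $\epsilon>0$ and every large enough $n$, some code satisfies $\frac1n\log|\mathcal M|\ge R-\epsilon$, $\mathbb P\{\hat M\ne M\}\le\epsilon$, and $D^{(n)}\le D+\epsilon$. The supremum of these rates is $C(D)$. For Gaussian channels we also require $P^{(n)}:=\frac1n\sum_t\mathbb E\|\mathbf X_t\|_2^2\le P+\epsilon$, and denote the supremum by $C(D,P)$.

If $R$ is achievable, Fano's inequality gives a sequence of codes and numbers $\epsilon_n\to0$ with

$$
R-\epsilon_n\le\tfrac1nI(\mathbf X^n;\mathbf Y_1^n),\qquad D^{(n)}\le D+\epsilon_n, \tag{1}
$$

and, in the Gaussian case, $P^{(n)}\le P+\epsilon_n$.

Both converses use the following observation. Suppose that randomized processing of $(\mathbf Y_2^n,\mathbf W^n)$ yields a sequence with the same conditional law given $\mathbf X^n$ as $\mathbf Y_1^n$. Then data processing and the chain rule give

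$$
I(\mathbf X^n;\mathbf Y_1^n)\le I(\mathbf X^n;\mathbf Y_2^n)+I(\mathbf X^n;\mathbf W^n|\mathbf Y_2^n). \tag{2}
$$

## III. Parallel Channels

Let the channel be a product $\prod_{k=1}^Kp_{S_k}p_{Y_{1k}Y_{2k}|X_kS_k}$, with a product reconstruction alphabet and $d(\mathbf s,\hat{\mathbf s})=\sum_kd_k(s_k,\hat s_k)$. Assume that $\{1,\dots,K\}$ is the disjoint union of two possibly empty sets $\mathcal A$ and $\mathcal B$ such that

$$
X_k\leftrightarrow Y_{2k}\leftrightarrow Y_{1k}\quad(k\in\mathcal A),\qquad X_k\leftrightarrow Y_{1k}\leftrightarrow Y_{2k}\quad(k\in\mathcal B). \tag{3}
$$

**Theorem 1** ([1, Theorem 1]). *Under (3), $C(D)$ is the maximum of $\min\{R_1,R_2\}$, where*

$$
R_1:=\sum_{k=1}^KI(X_k;Y_{1k}),\qquad R_2:=\sum_{k\in\mathcal A}I(X_k;Y_{2k})+\sum_{k\in\mathcal B}\big[I(U_k;Y_{2k})+I(X_k;Y_{1k}|U_k)\big],
$$

*over all distributions $\prod_{k\in\mathcal A}p_{X_k}\prod_{k\in\mathcal B}p_{U_kX_k}$ that have $|\mathcal U_k|\le|\mathcal X_k|+1$ and satisfy*

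$$
\sum_{k\in\mathcal A}d_k^*(S_k|X_k,Y_{2k})+\sum_{k\in\mathcal B}d_k^*(S_k|U_k,Y_{2k})\le D. \tag{4}
$$

*The outputs and the state are generated from $\mathbf X$ through the channel.*

### A. Achievability

The coding scheme is the usual one [1], [3], [4]. We state it in a form that also covers the Gaussian channel.

**Lemma 1** (Superposition Coding). *Let $(\mathbf U,\mathbf X,\mathbf Y_1,\mathbf Y_2,\mathbf S)\sim p_{\mathbf U\mathbf X}p_{\mathbf Y_1\mathbf Y_2\mathbf S|\mathbf X}$. Assume either finite alphabets, or the model of Section IV-B with $\mathbb E\|\mathbf X\|_2^2<\infty$. Then the rate*

$$
\min\{I(\mathbf X;\mathbf Y_1),\ I(\mathbf U;\mathbf Y_2)+I(\mathbf X;\mathbf Y_1|\mathbf U)\} \tag{5}
$$

*is achievable at distortion $d^*(\mathbf S|\mathbf U,\mathbf Y_2)$ and, in the Gaussian case, at power $\mathbb E\|\mathbf X\|_2^2$.*

*Proof:* See Appendix A. ∎

Given a product distribution as in Theorem 1, set $U_k:=X_k$ for $k\in\mathcal A$ and $\mathbf U:=(U_1,\dots,U_K)$. The components are independent, so (5) equals $\min\{R_1,R_2\}$. Estimating each state component separately shows that $d^*(\mathbf S|\mathbf U,\mathbf Y_2)$ is at most the left side of (4). This proves achievability.

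### B. Converse

Take codes satisfying (1), and let $U_{k,t}$ consist of all entries of $\mathbf Y_2^n$ other than $Y_{2k,t}$. Given $\mathbf X^n$, the $nK$ triples $(Y_{1k,t},Y_{2k,t},S_{k,t})$ are independent, and each depends only on its own input $X_{k,t}$. Hence $U_{k,t}\leftrightarrow X_{k,t}\leftrightarrow(Y_{1k,t},Y_{2k,t},S_{k,t})$. Subadditivity of entropy gives

$$
I(\mathbf X^n;\mathbf Y_i^n)\le\sum_{k,t}I(X_{k,t};Y_{ik,t}),\qquad i=1,2,
$$

$$
\begin{aligned}
I(\mathbf X^n;\mathbf Y_1^n|\mathbf Y_2^n)&\le\sum_{k,t}\big[H(Y_{1k,t}|\mathbf Y_2^n)-H(Y_{1k,t}|X_{k,t},Y_{2k,t})\big]\\
&=\sum_{k,t}I(X_{k,t};Y_{1k,t}|U_{k,t},Y_{2k,t}).
\end{aligned}
$$

Let $Q$ be an independent uniform time index. Put $U_k:=(Q,U_{k,Q})$ and $(X_k,Y_{ik},S_k):=(X_{k,Q},Y_{ik,Q},S_{k,Q})$. Then $U_k\leftrightarrow X_k\leftrightarrow(Y_{1k},Y_{2k},S_k)$, and in particular $I(X_k;Y_{ik}|Q)\le I(X_k;Y_{ik})$. Using (1), and (2) with $\mathbf W^n=\mathbf Y_1^n$, we obtain

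$$
R-\epsilon_n\le\sum_kI(X_k;Y_{1k}), \tag{6}
$$

$$
R-\epsilon_n\le\sum_k\big[I(X_k;Y_{2k})+I(X_k;Y_{1k}|U_k,Y_{2k})\big], \tag{7}
$$

$$
D+\epsilon_n\ge\sum_kd_k^*(S_k|U_k,Y_{2k}). \tag{8}
$$

Here (8) holds because $\hat S_{k,Q}$ is a function of $(Q,\mathbf Y_2^n)$, and hence of $(U_k,Y_{2k})$. By the chain rule, the $k$th summand of (7) also equals

$$
I(U_k;Y_{2k})+I(X_k;Y_{1k},Y_{2k}|U_k). \tag{9}
$$

We now use (3). For $k\in\mathcal A$, the conditional term in (7) vanishes, and

$$
d_k^*(S_k|U_k,Y_{2k})\ge d_k^*(S_k|U_k,X_k,Y_{2k})=d_k^*(S_k|X_k,Y_{2k}).
$$

For $k\in\mathcal B$, (9) reduces to $I(U_k;Y_{2k})+I(X_k;Y_{1k}|U_k)$. Thus $R-\epsilon_n\le\min\{R_1,R_2\}$, and (4) holds with $D+\epsilon_n$ in place of $D$. Only the marginals $p_{U_kX_k}$ enter these expressions, so we may pass to their product.

The support lemma [12, Appendix C] states that the averages of $m$ continuous functions on a probability simplex can be preserved by a mixture of at most $m$ points. For $k\in\mathcal B$, apply it to the following functions of $p_{X_k|U_k=u}$: its first $|\mathcal X_k|-1$ entries, the difference $I(X_k;Y_{1k}|U_k=u)-H(Y_{2k}|U_k=u)$, and the minimum distortion given $Y_{2k}$ and $U_k=u$. This gives $|\mathcal U_k|\le|\mathcal X_k|+1$. The distributions now lie in a compact set on which all the expressions are continuous. A subsequential limit as $n\to\infty$ completes the proof. ∎

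## IV. General Vector Channels

### A. Single-Letter Bounds

Since (6)–(9) were derived without (3), they also give the general upper bound of [1].

**Theorem 2** ([1, Theorems 2 and 3]). *For any channel with finite alphabets, $C(D)$ is at least the maximum of (5) and at most the maximum of*

$$
\min\{I(\mathbf X;\mathbf Y_1),\ I(\mathbf U;\mathbf Y_2)+I(\mathbf X;\mathbf Y_1,\mathbf Y_2|\mathbf U)\}.
$$

*Both maxima are over $p_{\mathbf U\mathbf X}$ with $|\mathcal U|\le|\mathcal X|+1$ and $d^*(\mathbf S|\mathbf U,\mathbf Y_2)\le D$.*

*Proof:* The lower bound is Lemma 1. For the upper bound, regard the channel as a single component in (6)–(9), and repeat the last paragraph of Section III-B with $Y_{1k}$ replaced by $(\mathbf Y_1,\mathbf Y_2)$ in the preserved difference. ∎

### B. A Special Gaussian Case

Now let

$$
\mathbf Y_1=\mathbf X+\mathbf Z_1,\qquad\mathbf Y_2=\mathbf X+\mathbf Z_2+\mathbf S
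$$

in $\mathbb R^K$, with $d(\mathbf s,\hat{\mathbf s})=\|\mathbf s-\hat{\mathbf s}\|_2^2$. The vectors $\mathbf Z_1,\mathbf Z_2,\mathbf S$ are zero-mean Gaussian, independent of one another and of the input, with covariances $\Sigma_1,\Sigma_2,\Sigma_s\succ\mathbf 0$. Put $\mathbf G:=\mathbf Z_2+\mathbf S$ and $\Sigma_g:=\Sigma_2+\Sigma_s$. No order between $\Sigma_1$ and $\Sigma_g$ is assumed.

**Theorem 3** ([1, Section IV-B]). *$C(D,P)$ is the maximum of $\min\{R_1^{\mathrm G},R_2^{\mathrm G}\}$, where*

$$
R_1^{\mathrm G}:=\frac12\log\frac{|\Sigma_U+\Sigma_V+\Sigma_1|}{|\Sigma_1|},\qquad R_2^{\mathrm G}:=\frac12\log\frac{|\Sigma_V+\Sigma_1|}{|\Sigma_1|}+\frac12\log\frac{|\Sigma_U+\Sigma_V+\Sigma_g|}{|\Sigma_V+\Sigma_g|},
$$

*over all $\Sigma_U,\Sigma_V\succeq\mathbf 0$ such that*

$$
\operatorname{tr}(\Sigma_U+\Sigma_V)\le P,\qquad\operatorname{tr}\big[\Sigma_s-\Sigma_s(\Sigma_V+\Sigma_g)^{-1}\Sigma_s\big]\le D. \tag{10}
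$$

#### 1) Proof of the Lower Bound

Apply Lemma 1 to $\mathbf X=\mathbf U+\mathbf V$, where $\mathbf U\sim\mathcal N(\mathbf 0,\Sigma_U)$ and $\mathbf V\sim\mathcal N(\mathbf 0,\Sigma_V)$ are independent. The two terms in (5) are $R_1^{\mathrm G}$ and $R_2^{\mathrm G}$. The power and the distortion $\operatorname{tr}\operatorname{Cov}(\mathbf S|\mathbf V+\mathbf G)$ are the two traces in (10).

#### 2) Proof of the Upper Bound

Fix a code of length $n$, and define

$$
\Sigma_X:=\frac1n\sum_{t=1}^n\mathbb E[\mathbf X_t\mathbf X_t^\top],\qquad\Gamma:=\frac1n\sum_{t=1}^n\operatorname{Cov}(\mathbf X_t|\mathbf Y_2^n),\qquad\Delta:=\Sigma_1^{-1}-\Sigma_g^{-1}.
$$

We use three lemmas. The first two are routine, and the third is the key step.

**Lemma 2** (Maximum Entropy). *Let $\mathbf W_t=H\mathbf X_t+\mathbf N_t$, where the $\mathbf N_t$ are i.i.d. $\mathcal N(\mathbf 0,\Sigma)$ with $\Sigma\succ\mathbf 0$ and are independent of $(\mathbf X^n,\Theta)$. If $\frac1n\sum_t\operatorname{Cov}(\mathbf X_t|\Theta)\preceq A$, then*

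$$
I(\mathbf X^n;\mathbf W^n|\Theta)\le\frac n2\log|\mathbf I+H^\top\Sigma^{-1}HA|.
$$

*Proof:* See Appendix B. ∎

**Lemma 3** (Distortion via the MMSE Matrix). *Let $B:=\Sigma_g^{-1}-\Sigma_g^{-1}\Gamma\Sigma_g^{-1}$. Then*

$$
B\succeq(\Sigma_X+\Sigma_g)^{-1}\qquad\text{and}\qquad D^{(n)}\ge\operatorname{tr}[\Sigma_s-\Sigma_sB\Sigma_s].
$$

*Proof:* See Appendix C. ∎

**Lemma 4** (Information Gap). *There is a matrix $\Gamma'$ with $\mathbf 0\preceq\Gamma'\preceq\Gamma$ such that*

$$
I(\mathbf X^n;\mathbf Y_1^n)\le I(\mathbf X^n;\mathbf Y_2^n)+\frac n2\log|\mathbf I+\Delta\Gamma'|.
$$

*Proof:* See Appendix D. ∎

Let $B':=\Sigma_g^{-1}-\Sigma_g^{-1}\Gamma'\Sigma_g^{-1}$. By Lemmas 3 and 4,

$$
(\Sigma_X+\Sigma_g)^{-1}\preceq B\preceq B'\preceq\Sigma_g^{-1}.
$$

Since inversion reverses the order, the matrices

$$
\Sigma_V:=(B')^{-1}-\Sigma_g,\qquad\Sigma_U:=\Sigma_X-\Sigma_V
$$

are positive semidefinite. They satisfy (10) with $(D^{(n)},P^{(n)})$ in place of $(D,P)$, because $\operatorname{tr}\Sigma_X=P^{(n)}$ and

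$$
\operatorname{tr}[\Sigma_s-\Sigma_sB'\Sigma_s]\le\operatorname{tr}[\Sigma_s-\Sigma_sB\Sigma_s]\le D^{(n)}.
$$

It remains to bound the rate. Lemma 2 with constant $\Theta$ gives $\frac1nI(\mathbf X^n;\mathbf Y_1^n)\le R_1^{\mathrm G}$. Next, the definition of $\Sigma_V$ implies

$$
\Gamma'=\Sigma_g-\Sigma_g(\Sigma_V+\Sigma_g)^{-1}\Sigma_g=\Sigma_V(\mathbf I+\Sigma_g^{-1}\Sigma_V)^{-1},
$$

and therefore

$$
(\mathbf I+\Delta\Gamma')(\mathbf I+\Sigma_g^{-1}\Sigma_V)=\mathbf I+\Sigma_g^{-1}\Sigma_V+\Delta\Sigma_V=\mathbf I+\Sigma_1^{-1}\Sigma_V. \tag{11}
$$

Consequently,

$$
\begin{aligned}
\frac1nI(\mathbf X^n;\mathbf Y_1^n)&\overset{(a)}{\le}\frac12\log|\mathbf I+\Sigma_g^{-1}\Sigma_X|+\frac12\log|\mathbf I+\Delta\Gamma'|\\
&\overset{(b)}{=}\frac12\log\frac{|\mathbf I+\Sigma_g^{-1}\Sigma_X|\,|\mathbf I+\Sigma_1^{-1}\Sigma_V|}{|\mathbf I+\Sigma_g^{-1}\Sigma_V|}=R_2^{\mathrm G},
\end{aligned}
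$$

where $(a)$ combines Lemma 4 with Lemma 2 applied to $\mathbf Y_2^n$, and $(b)$ takes determinants in (11).

Apply this construction to the codes in (1). The resulting pairs $(\Sigma_U,\Sigma_V)$ are bounded because of the power constraint. By continuity, any subsequential limit satisfies (10) and $R\le\min\{R_1^{\mathrm G},R_2^{\mathrm G}\}$. This proves Theorem 3. ∎

**Remark 1.** When $\Gamma\succ\mathbf 0$, there are input coordinates in which $\Gamma$ is the identity and $\Delta$ is diagonal. The additional observation in Appendix D measures exactly those coordinates in which the communication Rx has the higher precision, and $\Gamma'$ retains the same coordinates. This is still a form of channel enhancement, but no optimization problem has to be solved to find it.

## V. Conclusion

We have reproved the characterizations in [1] for parallel channels and vector Gaussian channels, together with the general single-letter bounds. All the converses follow from inequality (2). In the parallel case, the additional observation is the output of the communication channel itself. In the Gaussian case, it is a linear measurement chosen from the MMSE matrix of the code, and the maximum entropy bound is the only extremal property of the Gaussian distribution that is needed.

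## Appendix A: Proof of Lemma 1

We use superposition coding [12, Section 5.3] with threshold decoding. Choose $R_u<\min_iI(\mathbf U;\mathbf Y_i)$ and $R_v<I(\mathbf X;\mathbf Y_1|\mathbf U)$. A layer whose bound is zero is given a single index and is not decoded. Since $I(\mathbf U;\mathbf Y_1)+I(\mathbf X;\mathbf Y_1|\mathbf U)=I(\mathbf X;\mathbf Y_1)$, the sum $R_u+R_v$ can be arbitrarily close to (5). Let $\gamma>0$ be smaller than the slack in these rate inequalities.

*Codebook:* Draw $\lceil2^{nR_u}\rceil$ independent cloud words from $p_{\mathbf U}^n$. For each, draw $\lceil2^{nR_v}\rceil$ conditionally independent codewords from $p_{\mathbf X|\mathbf U}^n$.

*Decoding:* Rx $i$ looks for the unique cloud word satisfying

$$
\sum_t\log\frac{p(\mathbf y_{i,t}|\mathbf u_t)}{p(\mathbf y_{i,t})}>n(R_u+\gamma).
$$

The communication Rx then looks in that cloud for the unique codeword satisfying

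$$
\sum_t\log\frac{p(\mathbf y_{1,t}|\mathbf x_t)}{p(\mathbf y_{1,t}|\mathbf u_t)}>n(R_v+\gamma).
$$

If a search fails, the first index is used. The output densities exist in the Gaussian case because the noise is nondegenerate, and the mutual informations are finite.

Averaged over the codebook, the transmitted words, outputs, and states are i.i.d. across time. The true words therefore pass their tests with probability tending to one. For a wrong cloud word, or a wrong codeword in the true cloud, the likelihood ratio has mean at most one. By Markov's inequality and the union bound, some such word passes a given test with probability at most $2^{-n\gamma}$. Thus all decoding error probabilities vanish.

*Distortion and power:* Fix an estimator $\hat s$ with

$$
\bar D:=\mathbb E[d(\mathbf S,\hat s(\mathbf U,\mathbf Y_2))]\le d^*(\mathbf S|\mathbf U,\mathbf Y_2)+\gamma.
$$

In the Gaussian case, take $\hat s$ bounded by clipping the conditional mean at a large enough level. The sensing Rx applies $\hat s$ symbol by symbol to its decoded cloud word and $\mathbf Y_2^n$.

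The empirical distortion $\hat D_n$ tends to $\bar D$ in probability, by the law of large numbers and the vanishing error probability. It is bounded in the finite case, and is at most $\frac2n\sum_t\|\mathbf S_t\|_2^2$ plus a constant in the Gaussian case. Hence it is uniformly integrable and converges in $L^1$. The empirical power $\hat P_n$ converges in $L^1$ by the law of large numbers. Therefore

$$
\mathbb E\Big[\mathbf 1\{\hat M\ne M\}+|\hat D_n-\bar D|+\big|\hat P_n-\mathbb E\|\mathbf X\|_2^2\big|\Big]\to0,
$$

with the last term omitted for finite alphabets. For each $n$, some codebook does no worse than this average. Since $\gamma$ can be arbitrarily small, the lemma follows. ∎

## Appendix B: Proof of Lemma 2

The vector $\mathbf W_t-H\,\mathbb E[\mathbf X_t|\Theta]$ has covariance $H\operatorname{Cov}(\mathbf X_t|\Theta)H^\top+\Sigma$. Hence

$$
h(\mathbf W^n|\Theta)\le\sum_th\big(\mathbf W_t-H\,\mathbb E[\mathbf X_t|\Theta]\big)\le\frac n2\log\big|2\pi e(HAH^\top+\Sigma)\big|.
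$$

The last step uses the fact that the Gaussian maximizes entropy at a given covariance, together with concavity and monotonicity of the log-determinant. Subtract $h(\mathbf W^n|\mathbf X^n,\Theta)=\frac n2\log|2\pi e\Sigma|$, and use $|\mathbf I+\Sigma^{-1}HAH^\top|=|\mathbf I+H^\top\Sigma^{-1}HA|$. ∎

## Appendix C: Proof of Lemma 3

Since $\mathbf G_t=\mathbf Y_{2,t}-\mathbf X_t$, we have $\Gamma=\frac1n\sum_t\operatorname{Cov}(\mathbf G_t|\mathbf Y_2^n)$. The conditional mean has an error matrix no larger than that of the linear estimate $\Sigma_g(\Sigma_X+\Sigma_g)^{-1}\mathbf Y_{2,t}$ of $\mathbf G_t$. Averaging over $t$ gives

$$
\Gamma\preceq\Sigma_g-\Sigma_g(\Sigma_X+\Sigma_g)^{-1}\Sigma_g,
$$

which is the first claim.

Next, write $\mathbf S_t=\Sigma_s\Sigma_g^{-1}\mathbf G_t+\mathbf S_t'$. The Gaussian residual $\mathbf S_t'$ is independent of $(\mathbf X^n,\mathbf G^n)$ and has covariance $\Sigma_s-\Sigma_s\Sigma_g^{-1}\Sigma_s$. Thus

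$$
\frac1n\sum_t\operatorname{Cov}(\mathbf S_t|\mathbf Y_2^n)=\Sigma_s\Sigma_g^{-1}\Gamma\Sigma_g^{-1}\Sigma_s+\Sigma_s-\Sigma_s\Sigma_g^{-1}\Sigma_s=\Sigma_s-\Sigma_sB\Sigma_s.
$$

The trace of the left side is the least distortion attainable from $\mathbf Y_2^n$, which gives the second claim. ∎

## Appendix D: Proof of Lemma 4

For $\eta\ge0$, put $A_\eta:=\Gamma+\eta\mathbf I$ and $T_\eta:=A_\eta^{1/2}\Delta A_\eta^{1/2}$. Fix $\eta>0$ and define

$$
\Lambda:=A_\eta^{-1/2}(T_\eta)_+A_\eta^{-1/2}.
$$

Then $\Lambda\succeq\mathbf 0$ and $\Lambda\succeq\Delta$. Let $\mathbf W_t:=\Lambda^{1/2}\mathbf X_t+\mathbf N_t$, where the $\mathbf N_t$ are i.i.d. $\mathcal N(\mathbf 0,\mathbf I)$ and independent of everything else. The statistic

$$
(\Sigma_g^{-1}+\Lambda)^{-1}\big(\Sigma_g^{-1}\mathbf Y_{2,t}+\Lambda^{1/2}\mathbf W_t\big)
$$

equals $\mathbf X_t$ plus independent Gaussian noise of covariance

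$$
(\Sigma_g^{-1}+\Lambda)^{-1}\preceq(\Sigma_g^{-1}+\Delta)^{-1}=\Sigma_1.
$$

Adding further independent Gaussian noise reproduces the communication channel, so (2) applies. Together with Lemma 2 for $\Theta=\mathbf Y_2^n$, it yields

$$
I(\mathbf X^n;\mathbf Y_1^n)-I(\mathbf X^n;\mathbf Y_2^n)\le\frac n2\log|\mathbf I+\Lambda A_\eta|=\frac n2\log|\mathbf I+(T_\eta)_+|.
$$

The left side does not depend on $\eta$. By continuity of eigenvalues, the outer inequality also holds at $\eta=0$.

Finally, let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $T_0$ with positive eigenvalues, and set $\Gamma':=\Gamma^{1/2}\Pi\Gamma^{1/2}$. Then $\mathbf 0\preceq\Gamma'\preceq\Gamma$ and

$$
|\mathbf I+\Delta\Gamma'|=|\mathbf I+\Gamma^{1/2}\Delta\Gamma^{1/2}\Pi|=|\mathbf I+(T_0)_+|.
$$

This proves the lemma. ∎

## References

[1] D. Peng, L. Yu, P. Chen, and J. Chen, "On the fundamental limits of bistatic ISAC over vector channels," arXiv:2610.36351, 2026.

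[2] M. Kobayashi, G. Caire, and G. Kramer, "Joint state sensing and communication: Optimal tradeoff for a memoryless case," in *Proc. IEEE ISIT*, 2018.

[3] T. Jiao, K. Wan, Z. Wei, Y. Geng, Y. Li, Z. Yang, and G. Caire, "Information-theoretic limits of bistatic integrated sensing and communication," arXiv:2306.06648.

[4] J. Chen, L. Yu, Y. Li, W. Shi, Y. Ge, and W. Tong, "On the fundamental limits of integrated sensing and communications under logarithmic loss," arXiv:2502.08502.

[5] R. Bustin and S. Shamai, "MMSE of 'bad' codes," arXiv:1106.1017.

[6] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, no. 9, 2006.

[7] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas—Part II: The MIMOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, no. 11, 2010.

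[8] R. Bustin, R. Liu, H. V. Poor, and S. Shamai, "An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel," *EURASIP J. Wireless Commun. Netw.*, Art. 370970, 2009.

[9] A. Khina, Y. Kochman, and A. Khisti, "The MIMO wiretap channel decomposed," arXiv:1509.01822.

[10] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 4, 2005.

[11] G. Reeves, H. D. Pfister, and A. Dytso, "Mutual information as a function of matrix SNR for linear Gaussian channels," in *Proc. IEEE ISIT*, 2018.

[12] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.
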